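# Projective integration and the complexity of convex minimization with gaps in the Hessian spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugate gradient method is fast on a quadratic whose eigenvalues form a few clusters, however far apart they lie. We show that the same complexity is attainable for every $C^2$ function whose Hessian has, at each point, its spectrum in $m$ given positive intervals. The eigenspaces may rotate, and no modulus of continuity of the Hessian is assumed. The cost is the product of the square roots of the condition numbers of the intervals and of the logarithms of the gaps. For fixed $m$ and intervals of ratio at least two, this is optimal among deterministic methods up to a constant factor. It removes the non-interaction hypothesis of Kelner, Marsden, Sharan, Sidford, Valiant and Yuan, and closes the logarithmic gap between their upper and lower bounds. The main step is a nonlinear analysis of projective integration: across a spectral gap, a few damping steps followed by one extrapolation reproduce a backward Euler step to small relative error.

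## 1 Introduction

Penalty formulations, multiscale energies and badly scaled regression models lead to minimization problems whose curvature lives on a few widely separated scales. The condition number is then very large, and it is a poor measure of difficulty. For quadratics this is well understood, since Krylov methods pay for each cluster of eigenvalues and very little for the empty space between clusters. Nonlinear versions of these methods have no comparable guarantee [21].

We consider the minimization, from gradient evaluations, of a function $f\in C^2(\mathbb R^d)$ such that
$$
\operatorname{Sp}\nabla^2f(x)\subset\Sigma:=\bigcup_{i=1}^m[\mu_i,L_i]\qquad\text{for all }x,\tag{1.1}
$$
where $0<\mu_1\le L_1<\mu_2\le\dots\le L_m$. We write $x^*$ for the minimizer, $\kappa_i=L_i/\mu_i$, $\kappa=L_m/\mu_1$, and
$$
Q(\Sigma)=\prod_{i=1}^m\sqrt{\kappa_i}\ \prod_{i=1}^{m-1}\log\frac{2\mu_{i+1}}{L_i}.\tag{1.2}
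$$
Nesterov's method [18] reaches relative accuracy $\varepsilon$ with $O(\sqrt\kappa\log(1/\varepsilon))$ evaluations. For quadratics and fixed $m$, the worst-case cost is of order $Q(\Sigma)\log(1/\varepsilon)$, which can be exponentially smaller. The question is which of these governs the class (1.1).

The difficulty is that (1.1) is not preserved by averaging. A finite step sees the mean of the Hessian along a segment, and a mean of matrices with a spectral gap need not have one. There is also no fixed splitting into fast and slow variables, and no length scale on which $f$ is known to be nearly quadratic.

Several works exploit the spectrum beyond the quadratic case. The closest is that of Kelner et al. [13], who ask whether the behavior of conjugate gradients on clustered spectra has a non-quadratic analogue. They treat sums $f(x)=\sum_if_i(P_ix)$, where the $P_i$ project onto fixed, unknown, mutually orthogonal subspaces and $f_i$ has curvature in $[\mu_i,L_i]$. They prove an upper bound of order $\prod_i\sqrt{\kappa_i}\,\log^{m-1}\kappa\,\log(1/\varepsilon)$ and a lower bound of order $Q(\Sigma)\log(1/\varepsilon)$. They point out that non-interaction is restrictive, and leave more general classes open. Oymak [19] allows weak coupling across a fixed splitting into two bands. The cyclic methods of [8] exploit a gap, with a local guarantee for non-quadratic functions. The results of [4, 15] use eigenvalue decay together with bounds on the variation of the Hessian, and [3] alternates short and long steps near a degenerate minimizer. The method of [12] reduces to conjugate gradients on quadratics and keeps Nesterov's bound otherwise. A pointwise gap around the origin is studied in [20]. To our knowledge, no bound polylogarithmic in $\kappa$ was known under (1.1) alone, even for two well-conditioned bands.

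Our goal is to prove that
$$
C^m\,Q(\Sigma)\,\lceil\log_2(1/\varepsilon)\rceil
$$
evaluations suffice for the whole class (1.1), with $C$ an absolute constant. The idea comes from projective integration, introduced by Gear and Kevrekidis [6] and nested over several levels in [7]. Lafitte and Samaey [14] applied it to a linear kinetic equation. They showed that a few inner steps that damp the fast cluster allow an extrapolation whose length is restricted by the slow cluster only. Their proof is spectral, and nonlinear analyses such as [16] start from a given slow–fast splitting. We show that, for gradients, the pointwise gap is enough.

Section 2 describes the problem class and section 3 the scheme. Section 4 derives the damping of the inner steps from the gap. Section 5 shows that a projective step is consistent with a backward Euler step, and ends with the main result, Theorem 5.4. Section 6 discusses optimality and gives extensions to local hypotheses, to a nonconvex slow band and to unknown bands. Section 7 concludes.

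## 2 Model problem and implicit time stepping

### 2.1 Hessians with spectral gaps

A convex $C^2$ function *has the gap* $(a,b)$, with $0\le a<b$, if none of its Hessians has an eigenvalue in $(a,b)$. Thus (1.1) provides the gaps $(L_i,\mu_{i+1})$. The following functions satisfy (1.1).

- The non-interacting sums of [13], when their terms are $C^2$.
- Penalized problems $f(x)=h(x)+\Lambda g(Px)$, where $P$ is an orthogonal projection, $\mu\preceq\nabla^2h\preceq L<\Lambda$, and $1\preceq\nabla^2g\preceq k$ on the range of $P$. Weyl's inequalities give $\Sigma=[\mu,L]\cup[\Lambda,k\Lambda+L]$, however $h$ couples the variables.
- The planar function $\frac12\langle x,U_\varphi DU_\varphi^Tx\rangle$, where $D=\operatorname{diag}(1,\Lambda)$, $\Lambda>4$, and $U_\varphi$ is the rotation by $\varphi=\gamma\log(1+|x|^2)$. Its Hessian is $U_\varphi DU_\varphi^T+O(\gamma\Lambda)$, uniformly in $x$. For small $\gamma$ one may take $\Sigma=[1/2,2]\cup[\Lambda/2,2\Lambda]$, while the eigenvectors make infinitely many turns.

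### 2.2 Backward Euler steps

Let $f$ be convex and $C^2$. For $t\ge0$, the backward Euler step $p_t(x)$ for $\dot x=-\nabla f(x)$ is the solution of $p+t\nabla f(p)=x$. We set
$$
G_t(x)=\nabla f(p_t(x)),\qquad f_t(x)=f(p_t(x))+\tfrac t2|G_t(x)|^2 .
$$
For $t>0$, $f_t(x)=\min_q\{f(q)+|q-x|^2/(2t)\}$ is the Moreau envelope. We use the following standard facts [2]:

- $p_t$ is nonexpansive, $f_t$ is convex, and $\nabla f_t=G_t$ is $1/t$-Lipschitz;
- $(f_s)_t=f_{s+t}$ and $\partial_tf_t=-|G_t|^2/2$.

At a fixed point $x$ and for $0\le s<t$, we also have
$$
|G_s-G_t|^2\le|G_s|^2-|G_t|^2,\qquad s|G_s|\le t|G_t|.\tag{2.1}
$$
Indeed, monotonicity of $\nabla f$ gives $\langle G_s-G_t,\,tG_t-sG_s\rangle\ge0$. Hence $\langle G_s-G_t,G_t\rangle\ge0$, which is the first inequality. With Cauchy–Schwarz, the same relation gives $(|G_s|-|G_t|)(t|G_t|-s|G_s|)\ge0$, and the second follows.

## 3 Numerical scheme

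### 3.1 Approximate slopes

Each level of the scheme approximates a backward Euler step. We measure its error by a duality gap, as is customary for inexact proximal methods [17]. Let $f^*$ be the convex conjugate and put
$$
\Gamma(q,v)=f(q)+f^*(v)-\langle v,q\rangle\ge0,\qquad E_t(x,v)=f_t(x)+f^*(v)+\tfrac t2|v|^2-\langle v,x\rangle .
$$
Completing the square gives
$$
E_t(x,v)=\min_q\Big\{\Gamma(q,v)+\frac{|q-(x-tv)|^2}{2t}\Big\}=\Gamma(p_t(x),v)+\frac t2|v-G_t(x)|^2.\tag{3.1}
$$
By convexity,
$$
\Gamma(q,\nabla f(p))=f(q)-f(p)-\langle\nabla f(p),q-p\rangle\le\langle\nabla f(q)-\nabla f(p),q-p\rangle.\tag{3.2}
$$

We call $v$ a *$\theta$-slope at $x$ for the step $t$* if
$$
E_t(x,v)\le\tfrac12\theta^2t|G_t(x)|^2 .
$$
By (3.1), this implies $|v-G_t(x)|\le\theta|G_t(x)|$. A *$\theta$-stepper* is a procedure that returns such a slope at any given point. Its cost is the number of gradient evaluations it uses.

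Forward Euler provides the innermost stepper. If $\nabla f$ is $L$-Lipschitz, then (3.1) and (3.2) give $E_t(x,\nabla f(x))\le\frac12(2Lt+L^2t^2)\,t|G_t(x)|^2$. Therefore
$$
\nabla f(x)\text{ is a }\tfrac1{16}\text{-slope when }Lt\le2^{-10}.\tag{3.3}
$$
We now describe two ways of passing from a stepper with inner step $\tau$ to one with outer step $\sigma\gg\tau$.

### 3.2 Projective integration

The first is used to cross a gap. Starting from $x_0=x$, take $K+1$ inner steps $x_{j+1}=x_j-\tau v_j$, where $v_j$ is the slope returned at $x_j$. Then extrapolate the last chord:
$$
y=x_{K+1}+\big(\sigma-(K+1)\tau\big)\frac{x_{K+1}-x_K}{\tau}.\tag{3.4}
$$
This is the projective forward Euler formula of [6, 14]. The returned slope is
$$
\bar v=\frac{x-y}\sigma=\frac\tau\sigma\sum_{j=0}^{K-1}v_j+\Big(1-\frac{K\tau}\sigma\Big)v_K.\tag{3.5}
$$

### 3.3 Accelerated integration

The second is used to cross a band. It is an accelerated proximal point iteration in the manner of [9, 17]. Put $s=\sigma-\tau$, $y_0=z_0=x$ and $A_0=0$. For $n=1,\dots,N$, define $\alpha_n>0$ and $A_n=A_{n-1}+\alpha_n$ by $\alpha_n^2=\tau A_n/4$, and set
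$$
\begin{aligned}
w_n&=(A_{n-1}y_{n-1}+\alpha_nz_{n-1})/A_n,& g_n&=v_n+(w_n-x)/s,\\
y_n&=w_n-\tau g_n/4,& z_n&=z_{n-1}-\alpha_ng_n,
\end{aligned}\tag{3.6}
$$
where $v_n$ is the inner slope at $w_n$. The returned slope is $\bar v=\sum_n\alpha_nv_n/A_N$.

## 4 Stability analysis

Throughout this section, $f$ is convex and $C^2$, with the gap $(a,b)$.

### 4.1 A two-point inequality

We begin by turning the pointwise gap into a statement about pairs of points. Inequalities of this kind are classical in the nonresonance theory of semilinear equations [1, 5].

**Proposition 4.1.** *For all $p,q\in\mathbb R^d$,*
$$
\Gamma(q,\nabla f(p))\le\frac1b|\nabla f(q)-\nabla f(p)|^2+a|q-p|^2.\tag{4.1}
$$

*Proof.* The Hadamard–Lévy theorem states that a $C^1$ map $\Psi:\mathbb R^d\to\mathbb R^d$ with $\|D\Psi^{-1}\|\le1/\rho$ everywhere is a diffeomorphism. Its inverse is then $1/\rho$-Lipschitz. Apply this to $\Psi=\nabla f-\frac{a+b}2\,\mathrm{id}$, with $\rho=\frac{b-a}2$. Writing $h=q-p$ and $g=\nabla f(q)-\nabla f(p)$, we get $|g-\frac{a+b}2h|\ge\frac{b-a}2|h|$, that is,
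$$
(a+b)\langle g,h\rangle\le|g|^2+ab|h|^2.\tag{4.2}
$$
Now use (3.2). ∎

### 4.2 Backward Euler slopes inside a gap

The next estimate takes the place of the spectral decomposition. It says that the slope $G_t(x)$ hardly changes while $1/t$ crosses the gap, however wide the gap is.

**Proposition 4.2.** *For $0<\tau<\sigma$ and all $x$,*
$$
|G_\tau(x)-G_\sigma(x)|\le\frac2{\sqrt{b\tau}}\,|\nabla f(x)|+4\sqrt{a\sigma}\,|G_\tau(x)|.
$$

*Proof.* Let $n(t)=|G_t(x)|^2$, which is nonincreasing by (2.1). Since $f(x)-f_t(x)=\frac12\int_0^tn$ and $x-p_t(x)=tG_t(x)$,
$$
\Gamma(x,G_t(x))=f(x)-f(p_t(x))-t\,n(t)=\frac12\int_0^t\big(n(u)-n(t)\big)\,du\ge\frac t4\big(n(t/2)-n(t)\big).
$$
By (4.1) and (2.1), the left-hand side is at most $n(0)/b+at^2n(t)$. Hence
$$
n(t/2)-n(t)\le\frac{4n(0)}{bt}+4at\,n(t).
$$
Choose $J$ with $\sigma\le2^J\tau<2\sigma$ and sum over $t=2\tau,4\tau,\dots,2^J\tau$. Both series are geometric, so
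$$
n(\tau)-n(\sigma)\le\frac{4n(0)}{b\tau}+16a\sigma\,n(\tau).
$$
The first inequality in (2.1) concludes the proof. ∎

### 4.3 Projective integration

We choose the parameters of (3.4) so that
$$
0<r\le\eta\le2^{-8},\qquad b\tau\ge r^{-2},\qquad a\sigma\le\eta^2,\qquad\tau\le\eta^2\sigma.\tag{4.3}
$$
The upper bound on the outer step involves only $a$. We assume that the inner stepper is an $r$-stepper, and take
$$
K=1+\Big\lceil\frac{\log(\sigma/\tau)}{\log(1/(6r))}\Big\rceil.\tag{4.4}
$$
Since $6r\le1/4$ and $\sigma/\tau\ge2^{16}$, we have $K\le2+\log_4(\sigma/\tau)\le\sqrt{\sigma/\tau}$. Thus $K\tau\le\eta\sigma$, and (3.5) is a convex combination. We write
$$
H_j=G_\tau(x_j),\qquad\pi_j=p_\tau(x_j),\qquad R=\sigma|G_\sigma(x)|,\qquad S=\tau\sum_{j=0}^K|H_j|.
$$
Here $R$ is the length of the backward Euler step to be reproduced.

**Proposition 4.3.** *Under these assumptions, for $0\le i,j\le K$,*
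$$
S\le\tfrac32R,\qquad|x_i-x_j|\le3R,\qquad|G_\sigma(x_j)|\le4R/\sigma.\tag{4.5}
$$
*Moreover,*
$$
|H_K|\le12R/\sigma,\qquad|y-p_\sigma(x_K)|\le133\eta R.\tag{4.6}
$$

*Proof.* Since $\nabla f(\pi_j)=H_j$, Proposition 4.2 gives
$$
|G_\tau(\pi_j)-G_\sigma(\pi_j)|\le2r|H_j|+4\eta|G_\tau(\pi_j)|.
$$
We have $|x_{j+1}-\pi_j|\le r\tau|H_j|$. Replacing $\pi_j$ by $x_{j+1}$ therefore changes each of $G_\tau$ and $G_\sigma$ by at most $r|H_j|$, and
$$
|H_{j+1}-G_\sigma(x_{j+1})|\le5r|H_j|+4\eta|H_{j+1}|.\tag{4.7}
$$
In particular,
$$
|H_{j+1}|\le6r|H_j|+2|G_\sigma(x_{j+1})|.\tag{4.8}
$$

As $|v_j|\le2|H_j|$, we have $|x_i-x_j|\le2S$, and so $\sigma|G_\sigma(x_j)|\le R+2S$. Also $\tau|H_0|\le R$ by (2.1). Summing (4.8) yields
$$
S\le R+S/4+2\eta(R+2S).
$$
Hence $S\le3R/2$, and (4.5) follows.

Iterating (4.8) now gives $|H_j|\le(6r)^jR/\tau+\frac{32}3R/\sigma$. By (4.4), both $|H_{K-1}|$ and $|H_K|$ are at most $12R/\sigma$. It follows that $|v_K|\le13R/\sigma$ and, by (4.7),
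$$
|v_K-G_\sigma(x_K)|\le r|H_K|+5r|H_{K-1}|+4\eta|H_K|\le120\eta R/\sigma.
$$
Finally, $y-p_\sigma(x_K)=\sigma\big(G_\sigma(x_K)-v_K\big)+K\tau v_K$, which gives (4.6). ∎

## 5 Consistency analysis

To nest the two constructions, we need each to return a slope in the same sense in which it receives one.

### 5.1 The projective step

**Proposition 5.1.** *Under the assumptions of section 4.3, the vector (3.5) is a $20\sqrt\eta$-slope at $x$ for the step $\sigma$.*

*Proof.* We use $q=p_\sigma(x_K)$ in (3.1). By (4.5), $|\nabla f(q)|\le4R/\sigma$ and $\tau|H_j|\le2R$. Also
$$
|q-\pi_j|\le|q-x_K|+|x_K-x_j|+|x_j-\pi_j|\le9R.
$$
The definition of $\Gamma$ gives the identity
$$
\Gamma(q,v_j)=\Gamma(\pi_j,v_j)+\Gamma(q,H_j)+\langle H_j-v_j,q-\pi_j\rangle.
$$
We bound the first and last terms by the accuracy of the inner stepper. For the middle term we use (4.1), with $1/b\le\eta^2\tau$ and $a\le\eta^2/\sigma$. This gives
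$$
\begin{aligned}
\Gamma(q,v_j)&\le\tfrac12\eta^2\tau|H_j|^2+\eta^2\tau|\nabla f(q)-H_j|^2+81\eta^2R^2/\sigma+9\eta R|H_j|\\
&\le10\eta R|H_j|+82\eta^2R^2/\sigma .
\end{aligned}
$$
With the weights of (3.5), the mean of the $|H_j|$ is at most $S/\sigma+|H_K|\le14R/\sigma$. Since $\Gamma(q,\cdot)$ is convex, (3.1) and (4.6) give
$$
E_\sigma(x,\bar v)\le\Gamma(q,\bar v)+\frac{|q-y|^2}{2\sigma}\le\Big(140\eta+82\eta^2+\frac{133^2}2\eta^2\Big)\frac{R^2}\sigma\le200\eta\frac{R^2}\sigma .
$$
This is the claim, because $R^2/\sigma=\sigma|G_\sigma(x)|^2$. ∎

### 5.2 The accelerated step

A projective step loses some accuracy. The accelerated step restores it, and needs no gap.

**Proposition 5.2.** *Let $f$ be convex and $C^2$, $0<\theta\le1$ and $\sigma\ge64\theta^{-6}\tau$. With an inner $\frac1{16}$-stepper and $N=\lceil16\theta^{-1}\sqrt{\sigma/\tau}\,\rceil$, the scheme (3.6) is a $\theta$-stepper for the step $\sigma$.*

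*Proof.* We use an estimate sequence [18]. Let $\Phi=f_\tau+|\cdot-x|^2/(2s)$ and $G=G_\sigma(x)$. The gradient of $\Phi$ is $2/\tau$-Lipschitz. Its minimum is $f_\sigma(x)$, attained at $w^*=x-sG$, where $G_\tau(w^*)=G$. In the decomposition
$$
\nabla\Phi(w)=(G_\tau(w)-G)+(w-w^*)/s,
$$
the two terms have a nonnegative inner product. Hence $|G_\tau(w)|\le|G|+|\nabla\Phi(w)|$.

Put $e=|G_\tau(w_n)|/16$. Then $|g_n-\nabla\Phi(w_n)|\le e$, and therefore $e\le(|G|+|g_n|)/15$. Let $\ell_n$ be the affine function tangent at $w_n$ to the convex quadratic
$$
\Phi(z)-E_\tau(z,v_n)=\langle v_n,z\rangle-f^*(v_n)-\frac\tau2|v_n|^2+\frac{|z-x|^2}{2s}.\tag{5.1}
$$
It satisfies $\ell_n\le\Phi$, $\nabla\ell_n=g_n$ and $\Phi(w_n)\le\ell_n(w_n)+\tau e^2/2$. By smoothness,
$$
\Phi(y_n)\le\ell_n(w_n)+\frac{\tau e^2}2+\frac{\tau e|g_n|}4-\frac{3\tau}{16}|g_n|^2\le\ell_n(w_n)-\frac\tau8|g_n|^2+\frac\tau{16}|G|^2.\tag{5.2}
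$$

The function $\psi_n=\frac12|\cdot-x|^2+\sum_{i\le n}\alpha_i\ell_i$ is minimized at $z_n$, and
$$
\min\psi_n=\min\psi_{n-1}+\alpha_n\ell_n(z_{n-1})-\tau A_n|g_n|^2/8.
$$
Moreover, $A_{n-1}\Phi(y_{n-1})+\alpha_n\ell_n(z_{n-1})\ge A_n\ell_n(w_n)$. With (5.2), induction gives
$$
A_n\Phi(y_n)\le\min\psi_n+nA_n\tau|G|^2/16.\tag{5.3}
$$

By (5.1) and Jensen's inequality, the weighted mean of the $\ell_n$ at $z=x-s\bar v$ is at most $f_\sigma(x)-E$, where $E=E_\sigma(x,\bar v)$. Since $\Phi(y_N)\ge f_\sigma(x)$, (5.3) yields
$$
E\le\frac{\sigma^2|\bar v|^2}{2A_N}+\frac{N\tau}{16}|G|^2 .
$$
The increments of $\sqrt{A_n}$ lie in $[\sqrt\tau/4,\sqrt\tau/2]$, and $N\le32\theta^{-1}\sqrt{\sigma/\tau}$. Consequently,
$$
16\sigma/\theta^2\le A_N\le256\sigma/\theta^2,\qquad N\tau/16\le\theta^2\sigma/4.\tag{5.4}
$$
Finally, $|\bar v|^2\le2|G|^2+4E/\sigma$ by (3.1). Thus $E\le\frac5{16}\theta^2\sigma|G|^2+E/8$, and so $E\le\frac12\theta^2\sigma|G|^2$. ∎

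### 5.3 The complete scheme

We first check that slopes give convergence. Let $f$ be $\mu$-strongly convex, and let $v$ be a $\theta$-slope at $x$ for the step $t$, with $\theta\le1$. The quantity $D=f_t(x)-f(x^*)$ is at least $t|G_t(x)|^2/2$, so $E_t(x,v)\le\theta^2D$. Since $f^*(v)\ge\langle v,x^*\rangle-f(x^*)$,
$$
|x-tv-x^*|^2-|x-x^*|^2\le2t\big(E_t(x,v)-D\big)\le-2t(1-\theta^2)D.
$$
Strong convexity gives $D\ge\mu|x-x^*|^2/(2(1+t\mu))$. Therefore
$$
|x-tv-x^*|^2\le\Big(1-(1-\theta^2)\frac{t\mu}{1+t\mu}\Big)|x-x^*|^2.\tag{5.5}
$$

**Remark 5.3 (Forward Euler inner steps).** We already obtain a nonlinear counterpart of the stability result of [14]. Let $\Sigma=[\mu,a]\cup[b,L]$, $\tau<1/L$ and $\delta=1-\tau b$. Assume $\delta\le2^{-21}$ and $2^{20}\tau\le\sigma\le2^{-21}/a$.

The function $F=(f^*-\tau|\cdot|^2/2)^*$ is $C^2$, has the same minimizer as $f$, and satisfies $F_\tau=f$. Its Hessian eigenvalues have the form $\lambda/(1-\tau\lambda)$ with $\lambda\in\Sigma$. A forward Euler step for $f$ is thus an exact backward Euler step for $F$, which has the gap $(2a,b/\delta)$.

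Apply Proposition 5.1 to $F$ with $\eta=2^{-10}$ and $r=\sqrt{2\delta}$. By (5.5), the scheme (3.4) with $v_j=\nabla f(x_j)$ satisfies $|y-x^*|^2\le(1-\sigma\mu/4)|x-x^*|^2$ for every $x$. If $\delta=O(\sqrt\tau)$, as in [14], the number $K$ in (4.4) stays bounded as $\tau\to0$ with $\sigma$ fixed.

We now return to (1.1), and fix $\eta=2^{-17}$ and $M=64\eta^{-6}$. Note that $20\sqrt\eta\le1/16$. For $i=m,\dots,1$, we build a $\frac1{16}$-stepper with a step $\tau_i\ge\eta^2/L_i$, and denote its cost by $W_i$. By (3.3), we may start with $\tau_m=\eta^2/L_m$ and $W_m=1$.

*Crossing band $i$.* Proposition 5.2 gives an $\eta$-stepper with the step
$$
\tau_i'=M\kappa_i\tau_i\ge\eta^{-2}/\mu_i .
$$
Its cost is at most $32\eta^{-1}\sqrt{M\kappa_i}\,W_i$.

*Crossing the gap below it, for $i>1$.* Put $\sigma=\eta^2/L_{i-1}$. There are two cases.

- If $\tau_i'\le\eta^2\sigma$, then (4.3) holds with $\tau=\tau_i'$, $r=\eta$ and $(a,b)=(L_{i-1},\mu_i)$. Proposition 5.1 gives a $\frac1{16}$-stepper with the step $\tau_{i-1}=\sigma$. It makes $K+1\le3+\log(\mu_i/L_{i-1})$ inner calls.
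- Otherwise, Proposition 5.2 gives one with the step $\tau_{i-1}=M\tau_i'\ge\sigma$. The number of inner calls is an absolute constant.

In both cases $W_{i-1}\le C\sqrt{\kappa_i}\,\log(2\mu_i/L_{i-1})\,W_i$ for an absolute constant $C$. After crossing band $1$, we have an $\eta$-stepper with a step $\tau_1'\ge\eta^{-2}/\mu_1$ and cost at most $C^mQ(\Sigma)$. By (5.5), each iteration $x\mapsto x-\tau_1'\bar v$ at least halves the distance to $x^*$. Each level stores a bounded number of vectors. We have proved the following result.

**Theorem 5.4.** *There is an absolute constant $C$ with the following property. For every $\Sigma$, every dimension $d$, every $f\in C^2(\mathbb R^d)$ satisfying (1.1), every starting point $x^0$ and every $\varepsilon\in(0,1)$, the scheme returns a point $x$ with*
$$
|x-x^*|\le\varepsilon|x^0-x^*|
$$
*after at most*
$$
C^m\ \prod_{i=1}^m\sqrt{\frac{L_i}{\mu_i}}\ \prod_{i=1}^{m-1}\log\frac{2\mu_{i+1}}{L_i}\ \Big\lceil\log_2\frac1\varepsilon\Big\rceil
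$$
*gradient evaluations. It stores $O(m)$ vectors and forms only linear combinations, with coefficients determined by $\Sigma$.*

## 6 Optimality and extensions

### 6.1 The matching lower bound

Kelner et al. [13] prove the following. Suppose that all $\kappa_i\ge2$. For every deterministic first-order method and every $n$, there is a quadratic in sufficiently high dimension, with spectrum in $\Sigma$ and $|\nabla f(0)|\le1$, on which each of the first $n$ iterates satisfies
$$
|\nabla f|\ge\exp\Bigg(-\frac{8n}{\prod_i\sqrt{\kappa_i}\ \prod_{i<m}\big(0.03\log(16\mu_{i+1}/L_i)\big)}\Bigg).
$$
Now $|x-x^*|\le\varepsilon|x^*|$ implies $|\nabla f(x)|\le\kappa\varepsilon|\nabla f(0)|$. Combining this with Theorem 5.4 determines the complexity of the class.

**Corollary 6.1.** *Let all $\kappa_i\ge2$ and $\varepsilon\le\kappa^{-2}$. The dimension-free deterministic first-order complexity of the class (1.1) is $\Theta_m\big(Q(\Sigma)\log(1/\varepsilon)\big)$. It has the same order as that of its quadratic members.*

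Even for non-interacting $C^2$ sums, this replaces the factor $\log^{m-1}\kappa$ in the upper bound of [13] by the product of logarithms in their lower bound.

### 6.2 The role of continuity

The theorem needs no modulus of continuity for the Hessian, but it fails if the Hessian may jump. A standard smoothed maximum, of the type used in [10], shows this.

**Proposition 6.2.** *Let $n\ge2$, $\mu=1/(512n^2)$ and $d\ge2n$. For every deterministic method that makes at most $n/2$ evaluations, there is a convex, piecewise quadratic $C^1$ function, with Hessian eigenvalues in $\{\mu,1+\mu\}$ on every piece, for which the output satisfies $|x-x^*|>|x^*|/2$.*

*Proof.* For $\xi\in\mathbb R^n$, let $F(\xi)$ be the maximum of $\sum_ly_l(\xi_l-3l)-|y|^2/2$ over the probability simplex. Its gradient is the projection of $(\xi_l-3l)_l$ onto the simplex, so its Hessian on each piece is an orthogonal projector. If $|\xi_l|\le1/2$ for all $l\ge j$, moving a small mass from any $l>j$ to $j$ increases the objective. On this set, $F$ therefore depends only on $\xi_1,\dots,\xi_j$.

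Take $f(x)=F(U^Tx)+\mu|x|^2/2$, where $U$ has orthonormal columns $u_l$. Choose $u_j$ after the $j$th query, orthogonal to all queries so far. Choose the remaining columns orthogonal to all queries and to the output. The answer to query $j$ depends only on $u_1,\dots,u_j$, so this is consistent.

Let $\bar x=-(\mu n)^{-1}\sum_lu_l$. Then $f(\bar x)\le-1/(2\mu n)$. Taking $y$ uniform gives
$$
f(z)\ge-4n-\frac1{2\mu n}+\frac\mu2|z-\bar x|^2\qquad\text{for all }z.
$$
Hence $|x^*-\bar x|\le|\bar x|/8$. The output is orthogonal to at least $n/2$ columns, so $|x-\bar x|\ge|\bar x|/\sqrt2$. The claim follows. ∎

If (1.1) is assumed only almost everywhere, the complexity thus returns to order $\sqrt\kappa$.

### 6.3 Local hypotheses

**Proposition 6.3.** *Let $f$ be convex and $C^2$ on $\mathbb R^d$, with minimizer $x^*$. Theorem 5.4 remains true if (1.1) holds only on the closed ball of center $x^*$ and radius $84\cdot196^m|x^0-x^*|$.*

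*Proof.* We first show that, for $b\ge3a$, inequality (4.1) needs the gap only on the ball $B(p,\rho)$ with $\rho=10|h|$. Here $g$ and $h$ are as in Proposition 4.1.

If $|g|\ge b|h|$, then (4.1) follows from (3.2). Otherwise set $u=p+\nabla f(p)/b$ and $u'=q+\nabla f(q)/b$, so that $|u'-u|<2|h|$. Put
$$
c=\frac{b(b+3a)}{3b+a},\qquad k=\frac{b-a}{3b+a}\ge\frac15,\qquad\Psi=G_{1/b}-c\,p_{1/b}.
$$
The Jacobian of $\Psi$ is symmetric, with eigenvalues $b(\lambda-c)/(\lambda+b)$, where $\lambda$ ranges over the Hessian eigenvalues at the image under $p_{1/b}$. That map sends $B(u,\rho)$ into $B(p,\rho)$. The moduli of the eigenvalues therefore lie in $[kb,b]$ on $B(u,\rho)$.

By path lifting, the local inverse of $\Psi$ at $u$ extends to a $1/(kb)$-Lipschitz map on $B(\Psi(u),kb\rho)$; see John [11]. This ball contains $\Psi([u,u'])$, and uniqueness of lifts shows that the extension sends $\Psi(u')$ to $u'$. Hence $|g-ch|\ge k|g+bh|$. This is (4.2), because
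$$
(\lambda-c)^2-k^2(\lambda+b)^2=(1-k^2)(\lambda-a)(\lambda-b).
$$

It remains to locate the points used. Consider a call at $x$, and note that $R=\sigma|G_\sigma(x)|\le|x-x^*|$.

In a projective call, (4.3) implies $b\ge3a$. By (4.5) and nonexpansiveness, all inner points and all points at which (4.1) is applied lie within $4|x-x^*|$ of $x^*$. The gap is thus needed within $84|x-x^*|$ of $x^*$.

In an accelerated call, evaluating $\psi_n$ at $w^*$ and using (5.3) and (5.4) gives $|z_n-w^*|^2\le129R^2$. Since $A_ny_n=A_{n-1}y_{n-1}+\alpha_nz_n$, each $w_n$ is a convex combination of the $z_i$. Hence $|w_n-x^*|\le14|x-x^*|$.

There are fewer than $2m$ nested levels, and the outer iterates approach $x^*$. Finally, (3.3) and (5.5) use curvature bounds only on the ball of radius $|x-x^*|$ about $x^*$. ∎

### 6.4 A nonconvex slow band

**Corollary 6.4.** *Replace the first band in (1.1) by $[-L_1,L_1]$, and assume $f(x^0)-\inf f\le\Delta$. Let $Q'$ be the product (1.2) without the factor $\sqrt{\kappa_1}$. A point with $|\nabla f|\le\varepsilon$ can be found with*
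$$
O\Big(C^mQ'\Big(\frac{L_1\Delta}{\varepsilon^2}+\log\frac{2L_m}{L_1}\Big)\Big)
$$
*gradient evaluations.*

*Proof.* The function $f+L_1|\cdot-x|^2$ satisfies (1.1) with first band $[L_1,3L_1]$. Its other band ratios and its gap ratios are no larger than those of $f$. Let $p$ be its minimizer and $e(x)\in[\inf f,f(x)]$ its minimum. At cost $O(C^mQ')$, Theorem 5.4 gives $x^+$ with $|x^+-p|\le|x-p|/2$. Then
$$
e(x^+)\le f(p)+L_1|p-x^+|^2\le e(x)-\tfrac34L_1|x-p|^2.
$$
Among $N$ such iterations, select the one with the smallest $|x^+-x|$. Since $\frac12|x-p|\le|x^+-x|\le\frac32|x-p|$, it has $|x-p|^2\le12\Delta/(L_1N)$. Solve its subproblem to relative accuracy $L_1/L_m$. The result $z$ satisfies $|\nabla f(z)|\le3L_1|x-p|$, so $N=\lceil108L_1\Delta/\varepsilon^2\rceil$ suffices. ∎

The corresponding bound for gradient descent is $O(L_m\Delta/\varepsilon^2)$.

### 6.5 Unknown bands

Suppose that only $\mu_1$ and $L_m$ are known. Consider all candidate sets $\Sigma'$ that start at $\mu_1$ and have endpoints of the form $2^j\mu_1$. Give a candidate with $m'$ bands the weight $C^{m'}Q(\Sigma')$, taking $C\ge4$.

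Rounding the true bands outward, and merging those that meet, produces a valid candidate of weight at most $W=(2C)^mQ(\Sigma)$. Summation over the integer logarithmic lengths of bands and gaps shows that the inverse squares of all weights add up to less than one. So at most $W^2$ candidates have weight at most $W$.

Run the candidates in order of increasing weight. Abandon a run if, after $N$ outer iterations, the gradient norm exceeds $\kappa2^{-N}$ times its value at the start of the run. Then start the next candidate from the iterate with the smallest gradient. A valid candidate is never abandoned. Every run of length $N$ reduces the best gradient norm by a factor of at least $2^{N-1}/\kappa$ before its last iteration. Stopping once the total reduction reaches $\kappa/\varepsilon$ gives the accuracy of Theorem 5.4 with
$$
O\big(W\log(1/\varepsilon)+W^3\log(2\kappa)\big)
$$
evaluations. For fixed $m$, the leading term as $\varepsilon\to0$ keeps the optimal order.

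## 7 Conclusions and discussion

A pointwise gap in the Hessian spectrum makes the backward Euler slope nearly constant over the corresponding range of steps. This lets projective integration cross the gap at logarithmic cost, with no fixed fast subspace. Alternating it with acceleration inside the bands shows that, for a fixed number of bands of ratio at least two, the class (1.1) is as easy as its quadratic members.

The constants are very large and have not been optimized, so the result concerns complexity and makes no claim about practical speed. We do not know whether a loss exponential in $m$ relative to quadratics is necessary. For very narrow bands, Remark 5.3 improves on the logarithmic factor in (1.2) when $m=2$, but we have not determined the optimal rate in that regime.
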